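\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title[The exact short range condition]{The exact short range condition for fractional Schr\"odinger operators with non-negative potentials}
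\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 47A40, 35R11}
\keywords{fractional Schr\"odinger operator, wave operator, absolutely continuous spectrum, Brownian motion with drift}

\begin{document}

\begin{abstract}
Let $H_0$ be $(-\Delta)^{s/2}$ with $s>1$, or the massive relativistic kinetic energy, and let $V\ge0$ be any bounded function. We prove that a state has a scattering limit for $H_0+V$, in the mean square sense, if and only if $V$ is integrable along Brownian motion with drift in almost every direction in which the state travels. The condition does not depend on $s$. It also characterizes the ordinary wave operators when $V=O(|x|^{-1})$, and in a class of non-decaying potentials. In particular, $\int V\la x\ra^{1-n}dx<\infty$ implies absolutely continuous spectrum of infinite multiplicity. The order $s=1$ is a threshold: for every $0<s<1$ we construct a potential $V\ge0$ which violates the condition in almost every direction, and for which the wave operators exist. The main tool is a light cone flux estimate for operators without finite speed of propagation.
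\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $H_0=p(|D|)$ in $L^2(\R^n)$, where
\begin{equation}\label{p}
p(\rho)=\rho^s\ \text{ with } s>1,\qquad\text{or}\qquad p(\rho)=\sqrt{\rho^2+m^2}-m\ \text{ with } m>0.
\end{equation}
In the second case we put $s=1$. Let $V\ge0$ be a bounded Borel function and $H=H_0+V$. No decay or smoothness of $V$ is assumed. Write $\Sp$ for the unit sphere, and $B_t$ for standard Brownian motion in $\R^n$ started at $0$.

\begin{definition}
We call $\omega\in\Sp$ a short range direction of $V$ if, with positive probability,
\begin{equation}\label{brown}
\int_0^\infty V(B_t+t\omega)\,dt<\infty .
\end{equation}
The set of these directions is denoted by $\Omega_V$, and
\[
\mathscr H_\pm=\{u\in L^2;\ \hat u(\xi)=0\text{ for almost every $\xi$ with }\pm\xi/|\xi|\notin\Omega_V\}.
\]
\end{definition}

Since \eqref{brown} is a tail event, its probability is $0$ or $1$ (see \cite[Chapter 2]{MP}). The definition does not involve $p$. We say that $x(t)\to x$ \emph{in mean square} as $t\to\pm\infty$ if $T^{-1}\int_0^T\|x(\pm t)-x\|^2dt\to0$. We also put $K_0=|D|$ and $K=p^{-1}(H)$, so that $K=H^{1/s}$ in the fractional case. The first theorem determines which states scatter.

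\begin{theorem}\label{A}
Assume \eqref{p}. For $u\in L^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u\in\mathscr H_\pm$;
\item[(ii)] $e^{itH}e^{-itH_0}u$ converges in mean square as $t\to\pm\infty$;
\item[(iii)] $e^{itK}e^{-itK_0}u$ converges in $L^2$ as $t\to\pm\infty$.
\end{enumerate}
The two limits coincide. Extended by $0$ on $\mathscr H_\pm^\perp$, they define partial isometries $W_\pm$ with $e^{itH}W_\pm=W_\pm e^{itH_0}$. The range of $W_\pm$ consists of the states which stay near the light cone:
\begin{equation}\label{range}
\|W_\pm^*w\|=\lim_{L\to\infty}\limsup_{t\to\pm\infty}\big\|\one_{\{||x|-|t||\le L\}}e^{-itK}w\big\|,\qquad w\in L^2 .
\end{equation}
\end{theorem}

Thus $u\in\mathscr H_\pm$ is always necessary for the existence of the ordinary limit
\begin{equation}\label{moller}
\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}u\quad\text{in }L^2 .
\end{equation}
In two large classes of potentials it is sufficient as well.

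\begin{theorem}\label{B}
Assume \eqref{p}, and that one of the following holds:
\[
\text{\rm(a) } V(x)\le C\la x\ra^{-1};\qquad\quad \text{\rm(b) } \lim_{T\to\infty}\frac{\log^2T}{T^{n-1}}\int_{T<|x|<2T}V\,dx=0 .
\]
Then the limit \eqref{moller} exists if and only if $u\in\mathscr H_\pm$.
\end{theorem}

\begin{corollary}\label{C}
Assume \eqref{p}. If $\Omega_V$ has positive measure, then the absolutely continuous spectrum of $H$ is $[0,\infty)$ and has infinite multiplicity. If
\begin{equation}\label{L1}
\int_{\R^n}V(x)\la x\ra^{1-n}dx<\infty,
\end{equation}
then $\mathscr H_\pm=L^2$, so $H_0$ is unitarily equivalent to a part of $H$. If \eqref{L1} holds with the additional weight $\log^2(2+|x|)$, then \eqref{moller} exists for all $u\in L^2$.
\end{corollary}

The independence of $s$ ends at $s=1$.

\begin{theorem}\label{D}
For every $0<s<1$ there is a smooth $V\ge0$, tending to $0$ at infinity, with the following properties. The set $\Omega_V$ has measure zero, and $\int_0^\infty V(r\omega)dr=\infty$ for almost every $\omega$. Nevertheless, for $H_0=(-\Delta)^{s/2}$ the limits \eqref{moller} exist for all $u\in L^2$.
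\end{theorem}

The borderline between short and long range is usually described by a rate of decay. Zhang, Huang and Zheng \cite{ZHZ} extended the theory of Agmon and H\"ormander \cite{AH} to all $s>0$. For potentials of one sign whose size is essentially constant on each dyadic annulus, they located the threshold for the existence of wave operators, refining Ishida--Wada \cite{IW}. This threshold is integrability in $|x|$, and it is the same for all $s>0$. See \cite{IM} for a recent account of fractional scattering. Here we ask what the threshold becomes when nothing is assumed about the shape of $V$. By Theorems \ref{A} and \ref{D}, there is still a common answer for all $s>1$, but not for all $s>0$.

Cook's method, which is the standard existence proof for general symbols \cite{H76}, stops well short of this answer. Let $V$ be the characteristic function of a union of unit balls, with $O(T^\beta)$ centers in $|x|<T$. Cook's method covers $\beta<n-2$. Corollary \ref{C} gives \eqref{moller} for all $\beta<n-1$, and this is false for $\beta=n-1$ by Remark \ref{ex}.

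The closest earlier results concern the spectrum of $-\Delta+V$. Laptev, Naboko and Safronov \cite{LNS} proved that \eqref{L1} preserves the absolutely continuous spectrum. Denisov and Kupin \cite{DK} introduced Brownian motion with drift into the subject, and showed that integrability of $V\ge0$ along such paths is sufficient for the same conclusion. So the functional in \eqref{brown} is theirs. Denisov \cite{D2} obtained wave operators for the wave equation with oscillating coefficients by related methods; see also the survey \cite{D1}. Simon's conjecture, in which $V^2$ replaces $V$ in \eqref{L1}, was recently disproved by Becker and Yang \cite{BY} with a non-negative potential.

The argument of \cite{DK} rests on causality: the far field amplitude of $(-\Delta+V-k^2)^{-1}$ is analytic in $\Im k>0$, where the maximum principle controls it. This is not available for $s\ne2$. The fractional resolvent kernel decays only like a power, so it cannot be conjugated by $e^{ik|x|}$ with complex $k$, and for $s>2$ the maximum principle fails too. We replace analyticity by monotonicity in \emph{real} $k$. Let $v=p'$ be the group velocity. The symbols \eqref{p} satisfy
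\begin{equation}\label{gamma}
\gamma:=v'/v>0,\qquad \gamma'<0\qquad\text{on }(0,\infty),
\end{equation}
which says that the velocity is an increasing, strictly concave function of the energy. We deduce that $v(k)^{-1}e^{-ik\phi}(H-p(k))e^{ik\phi}$ is strictly decreasing in $k$, where $\phi$ is a hyperboloidal smoothing of $|x|$. A spectral averaging argument in the manner of Combes, Hislop and Mourre \cite{CHM} then bounds the flux of $e^{-itK}w$ through the surface $t=\phi(x)$. This is Theorem \ref{flux}, the central estimate of the paper. For $s=2$ it reduces to the classical energy inequality behind Friedlander's radiation fields \cite{F}.

We do not obtain a criterion for $(-\Delta)^{s/2}$ with $0<s\le1$. We also do not claim asymptotic completeness, or that the time average can be removed without (a) or (b).

Section \ref{s2} describes $\Omega_V$ through a space of functions of finite energy. Sections \ref{s3} and \ref{s4} contain the monotonicity and the flux estimate. Theorems \ref{A}, \ref{B} and \ref{D} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

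We write $\|\cdot\|$ for the $L^2$ norm, $\la f,g\ra=\int f\bar g$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $r=|x|$. For a parameter $R\ge1$ let
\[
\phi(x)=(R^2+r^2)^{1/2},\qquad A=-i\big(\nabla\phi\cdot\nabla+\tfrac12\Delta\phi\big).
\]
Then $1-|\nabla\phi|^2=R^2\phi^{-2}$, and $|\partial^\alpha\phi|\le C_\alpha\phi^{1-|\alpha|}$ uniformly in $R$. For $Y\in L^2(\Sp)$ we put $b_Y=r^{-(n-1)/2}Y(x/r)$. Finally, $[b]=\sup_{T\ge0}\|b\|_{L^2(T<r<T+1)}$.

\section{Traces at Infinity}\label{s2}

This section does not involve $p$. Its main result is Proposition \ref{trace}. Fix $R$, and let $\cE$ be the Hilbert space of $b\in H^1_{\rm loc}$ with
\[
\|b\|_\cE^2=\int|\nabla b|^2+(R^2\phi^{-2}+V)|b|^2\,dx<\infty .
\]
Cutting off and mollifying shows that $C_c^\infty$ is dense in $\cE$. Hence the dual $\cE^*$ is a space of distributions, in which $C_c^\infty$ is again dense. Define
\[
\cD=\{b\in\cE;\ Ab\in\cE^*\},\qquad \|b\|_\cD=\|b\|_\cE+\|Ab\|_{\cE^*}.
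\]
We say that $b$ has the \emph{trace} $b_\infty=Y$ if $\|b-b_Y\|_{L^2(T<r<T+1)}\to0$ as $T\to\infty$. Then $\|b_\infty\|\le[b]$, and every $L^2$ function has trace $0$. If $a,b\in H^1_{\rm loc}$ and $\chi\in C^\infty(\R)$ vanishes near $+\infty$, integration by parts gives
\begin{equation}\label{green}
\la Aa,\chi(\phi)b\ra-\la\chi(\phi)a,Ab\ra=i\int\chi'(\phi)|\nabla\phi|^2a\bar b\,dx .
\end{equation}

\begin{lemma}\label{shell}
$[b]\le C\|b\|_\cD$ for $b\in\cD$.
\end{lemma}

\begin{proof}
Let $\chi$ be any translate of a fixed function decreasing from $1$ to $0$, and let $S=\int|\chi'(\phi)||\nabla\phi|^2|b|^2$. Then $\|\chi(\phi)b\|_\cE\le\|b\|_\cE+CS^{1/2}$. By \eqref{green}, $S\le2\|Ab\|_{\cE^*}(\|b\|_\cE+CS^{1/2})$, so $S\le C\|b\|_\cD^2$. This controls the unit shells in $r\ge R$. The remaining region is controlled by $\|b\|_\cE$.
\end{proof}

\begin{proposition}\label{trace}
Every $b\in\cD$ has a trace, and these traces form a dense subspace of $L^2(\Omega_V)$.
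\end{proposition}

\begin{proof}
\emph{Step 1: a dense subspace of $\cD$.} Consider
\[
\mathcal M=e^{\phi}(-\Delta+1+V)e^{-\phi}=(-\Delta+R^2\phi^{-2}+V)+2iA .
\]
The operator in parentheses on the right is the Riesz isomorphism $\cE\to\cE^*$. Let $\chi_N=\chi(\phi/N)$, where $\chi$ decreases from $1$ to $0$ on $[1,2]$. By \eqref{green}, $\Re\la2iAb,\chi_N^2b\ra\ge0$. For $b\in\cD$ we have $\chi_N^2b\to b$ in $\cE$, and therefore $\|b\|_\cE^2\le\Re\la\mathcal Mb,b\ra$. It follows that $\|b\|_\cD\le2\|\mathcal Mb\|_{\cE^*}$.

For $f\in C_c^\infty$ let $u=(-\Delta+1+V)^{-1}f$ and $b=e^\phi u$. The kernel of $(-\Delta+1)^{-1}$ satisfies $G(r)\sim cr^{-(n-1)/2}e^{-r}$, and $|u|\le G*|f|$. So $\phi^{-1}b\in L^2$. Testing $\mathcal Mb=e^\phi f$ against $\chi_N^2b$ and using $|\nabla\chi_N|\le C\phi^{-1}$ gives $b\in\cE$, and then the equation gives $b\in\cD$. The functions $e^\phi f$ are dense in $\cE^*$, so these $b$ are dense in $\cD$. By Lemma \ref{shell}, it suffices to find their traces. We may assume $0\le f\not\equiv0$.

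\emph{Step 2: existence of the trace.} We have $u=G*(f-Vu)\ge0$. The functions $y_r(\omega)=u(r\omega)/G(r)$ are non-negative and uniformly bounded for large $r$. Since $G(r\omega-x)/G(r)\to e^{x\cdot\omega}$ locally uniformly in $x$, Fatou's lemma gives
\[
\limsup_{r\to\infty}y_r(\omega)\le Y(\omega):=\int e^{x\cdot\omega}(f-Vu)\,dx .
\]
In particular $Y$ is non-negative and bounded, and $\int_\Sp(y_r-Y)_+\to0$. Let $\mathcal I(|x|)$ be the mean of $e^{x\cdot\omega}$ over $\Sp$. The mean of $G(r\omega-x)$ equals $G(\max\{r,|x|\})\,\mathcal I(\min\{r,|x|\})$. This is at most $G(r)\mathcal I(|x|)$, with equality for $|x|<r$. Hence $\int_\Sp y_r\ge\int_\Sp Y$ for large $r$. Thus $y_r\to Y$ in $L^1(\Sp)$, and by boundedness in $L^2(\Sp)$. As $\phi-r\to0$, the function $b$ has the trace $cY$.

\emph{Step 3: its support.} This is the Feynman--Kac computation of \cite{DK}. Let
\[
h_\omega(x)=\mathbb E\exp\Big(-\frac12\int_0^\infty V(x+B_t+t\omega)dt\Big).
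\]
The Feynman--Kac and Cameron--Martin formulas show that the kernel of $(-\Delta+1+V)^{-1}$ maps $Ve^{x\cdot\omega}$ to
\[
e^{x\cdot\omega}\,\mathbb E\int_0^\infty\tfrac12V(x+B_t+t\omega)\,e^{-\frac12\int_0^tV(x+B_\tau+\tau\omega)d\tau}dt=e^{x\cdot\omega}(1-h_\omega(x)).
\]
By Tonelli's theorem, $Y(\omega)=\int f(x)e^{x\cdot\omega}h_\omega(x)dx$. The Markov property gives
\[
e^{-\|V\|_\infty/2}\,\mathbb E\,h_\omega(x+B_1+\omega)\le h_\omega(x)\le\mathbb E\,h_\omega(x+B_1+\omega).
\]
So $h_\omega$ is positive everywhere if $\omega\in\Omega_V$, and vanishes identically otherwise. Hence $\{Y>0\}=\Omega_V$, and every element of $\cD$ has a trace in $L^2(\Omega_V)$.

\emph{Step 4: density.} Let $Z\in C^\infty(\Sp)$, and let $z$ be smooth and equal to $Z(x/r)$ for $r\ge1$. Multiplication by $z$ is bounded on $\cE$ and $\cE^*$, and $[A,z]$ has compact support. So $zb\in\cD$, with trace $cZY$. These functions are dense in $L^2(\Omega_V)$.
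\end{proof}

We also need some uniformity in the convergence to the trace. Fix $0\le\beta\in C_c^\infty(0,1)$ with integral $1$, and put $\beta_{T,\ell}(t)=\ell^{-1}\beta((t-T)/\ell)$ for $\ell\ge1$.

\begin{lemma}\label{pair}
For $b\in\cD$,
\[
\limsup_{T\to\infty}\ \sup_{\|a\|_\cD\le1}\Big|\int\beta_{T,\ell}(\phi)a\bar b\,dx-\la a_\infty,b_\infty\ra\Big|\le C\ell^{-1/2}\|b\|_\cD .
\]
The same holds with the supremum taken over $\|a\|_{L^2}\le1$.
\end{lemma}

\begin{proof}
Apply \eqref{green} to the $\chi\in C_c^\infty(\R)$ with $\chi'=\beta_{T,\ell}-\beta_{T',\ell}$, where $T'>T+\ell$. By Lemma \ref{shell}, uniformly in $T'$ and as $T\to\infty$,
\[
\|\chi(\phi)b\|_\cE\le C\ell^{-1/2}\|b\|_\cD+o(1),\qquad\|\chi(\phi)a\|_\cE\le C\|a\|_\cD .
\]
Approximating $Ab$ in $\cE^*$ by compactly supported functions, we get $\la\chi(\phi)a,Ab\ra=o(1)\|a\|_\cD$. Now let $T'\to\infty$, and use $|\nabla\phi|^2=1+O(\phi^{-2})$. The last assertion follows from the Cauchy--Schwarz inequality.
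\end{proof}

\begin{remark}\label{ex}
If \eqref{L1} holds, then $b=\phi^{-(n-1)/2}$ belongs to $\cD$, since $Ab=-\frac{in}2R^2\phi^{-3}b$. Its trace is $1$, so $\Omega_V$ has full measure.

If $V\ge V_0(|x|)\ge0$ with $\int_1^\infty V_0\,dr=\infty$, then $\Omega_V$ has measure zero. Indeed, for $b\in\cD$ the function $r^{(n-1)/2}\|b(r\,\cdot)\|_{L^2(\Sp)}$ has its derivative in $L^2(1,\infty)$, so it converges pointwise to $\|b_\infty\|$. Then $V^{1/2}b\in L^2$ forces $b_\infty=0$. This applies to a union of unit balls covering the shells $2^j<|x|<2^j+1$.
\end{remark}

\section{Monotonicity in the Momentum}\label{s3}

From here to the end of Section \ref{s6} we assume \eqref{p}. Put $\mu=s/2$ and
\[
\|a\|_\mu^2=\|\la D\ra^{\mu-1}\nabla a\|^2+\|\la x\ra^{-1}a\|^2+\|V^{1/2}a\|^2 .
\]
We study the symmetric operators
\begin{equation}
\cA(k)=v(k)^{-1}e^{-ik\phi}(H-p(k))e^{ik\phi}:\ H^\mu\to H^{-\mu},\qquad k>0 .
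\end{equation}

\begin{proposition}\label{mono}
Let $I\subset(0,\infty)$ be a compact interval. There are $R\ge1$, $c,C>0$ and $\alpha\in(0,1)$ such that $\cA$ is $C^1$ on $I$ and, for $k,k'\in I$ and $a,b\in H^\mu$,
\begin{align}
-\la\cA'(k)a,a\ra&\ge c\|a\|_\mu^2,\label{m1}\\
|\la(\cA(k)-A)a,b\ra|+|\la\cA'(k)a,b\ra|&\le C\|a\|_\mu\|b\|_\mu,\label{m2}\\
|\la(\cA'(k)-\cA'(k'))a,b\ra|&\le C|k-k'|^\alpha\|a\|_\mu\|b\|_\mu .\label{m3}
\end{align}
\end{proposition}

\begin{proof}
Until the last step, all constants are independent of $R$.

\emph{Step 1: calculus.} Let $S(\cdot)$ denote the symbol classes of the metric $\phi^{-2}dx^2+\la\xi\ra^{-2}d\xi^2$, and let $f^w$ denote the Weyl quantization \cite[Sections 18.4--18.6]{Hor}. The structure constants of this metric are independent of $R$, and its Planck function is $\phi^{-1}\la\xi\ra^{-1}$. Put
\begin{gather*}
\mathsf w=\phi^{-2}\la\xi\ra^{s-2},\qquad \mathsf e=(|\xi|^2+R^2\phi^{-2})\la\xi\ra^{s-2},\\
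N(a)=\|\la D\ra^{\mu-1}\phi^{-1}a\|,\qquad\tn a^2=\|\la D\ra^{\mu-1}\nabla a\|^2+R^2N(a)^2 .
\end{gather*}
The composition and $L^2$ boundedness theorems give
\begin{equation}\label{c1}
|\la f^wa,a\ra|\le CN(a)^2\quad\text{for }f\in S(\mathsf w),\qquad\la\mathsf e^wa,a\ra=\tn a^2+O(N(a)^2).
\end{equation}
For the second relation, note that the symbol of $\phi^{-1}\la D\ra^{s-2}\phi^{-1}$ equals $\mathsf w$ modulo $S(\phi^{-2}\mathsf w)$, and $\phi\ge R$.

The Fefferman--Phong inequality \cite[Theorem 18.6.8]{Hor} says that $f^w\ge-C$ if $0\le f\in S(\phi^2\la\xi\ra^2)$. Apply it to $f/\mathsf w$ and compose on both sides with $(\mathsf w^{1/2})^w$. The first order terms of the composition cancel, so
\begin{equation}\label{c2}
\la f^wa,a\ra\ge-CN(a)^2\quad\text{if }0\le f\in S(\la\xi\ra^s).
\end{equation}
By \eqref{c1}, \eqref{c2} and polarization,
\begin{equation}\label{c3}
|\la f^wa,b\ra|\le C\tn a\,\tn b\quad\text{if $f\in S(\la\xi\ra^s)$ is real and }|f|\le C\mathsf e .
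\end{equation}

If $P(\xi)$ is a smooth symbol of order $d$, then $e^{-ik\phi}P(D)e^{ik\phi}$ has the Weyl symbol
\begin{equation}\label{conj}
P(\xi+k\nabla\phi)\quad\text{modulo }S(\phi^{-2}\la\xi\ra^{d-2}),
\end{equation}
and this may be differentiated in $k$. To see it, write $\phi(x)-\phi(y)=(x-y)\cdot\Phi$ with $\Phi=(x+y)/(\phi(x)+\phi(y))$. The operator has the amplitude $P(\xi+k\Phi)$. In the variables $X=(x+y)/2$ and $z=x-y$, the function $\Phi$ is even in $z$, equals $\nabla\phi(X)$ at $z=0$, and satisfies $|\partial^\beta\Phi|\le C_\beta(\la z\ra/\phi(X))^{|\beta|}$. Taylor expansion to second order in $z$ and integration by parts in $\xi$ give \eqref{conj}.

\emph{Step 2: the smooth part.} In the fractional case write $|\xi|^s=p_1+p_2$, where $p_2=|\xi|^s\chi(\xi/\delta)$ and $\chi\in C_c^\infty$ is real and equals $1$ near $0$. In the relativistic case let $p_1=p(|\xi|)$ and $p_2=0$. Put
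\[
q(k,x,\xi)=v(k)^{-1}\big(p_1(\eta)-p(k)\big),\qquad\eta=\xi+k\nabla\phi,\qquad\rho=|\eta| .
\]
With $p(|\eta|)$ in place of $p_1(\eta)$, the function $-v(k)\partial_kq$ would be
\begin{multline}\label{key}
v(k)+\gamma(k)\big(p(\rho)-p(k)\big)-v(\rho)\frac\eta\rho\cdot\nabla\phi\\
=\int_k^\rho v(t)\big(\gamma(k)-\gamma(t)\big)dt+\frac{v(\rho)}2\Big(\Big|\frac\eta\rho-\nabla\phi\Big|^2+\frac{R^2}{\phi^2}\Big).
\end{multline}
By \eqref{gamma}, the integral is at least $c(\rho-k)^2$ for $\rho\in[k/2,2k]$, and at least $c\la\rho\ra^s$ otherwise. Since $|\xi|\le|\rho-k|+k|\eta/\rho-\nabla\phi|$, the expression \eqref{key} is at least $c\,\mathsf e$. Moreover $p_2\to0$ in $C^1$ as $\delta\to0$, because $s>1$ in the fractional case, and $p_2$ is supported where $\rho<k/2$. Hence $-\partial_kq\ge c_0\mathsf e$ for all small $\delta$, with $c_0>0$ independent of $\delta$. Let
\[
\cA_1(k)=v(k)^{-1}e^{-ik\phi}(p_1(D)-p(k))e^{ik\phi}.
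\]
Then \eqref{c1}, \eqref{c2} and \eqref{conj} give
\begin{equation}\label{A1}
-\la\cA_1'(k)a,a\ra\ge(c_0-C_\delta R^{-2})\tn a^2 .
\end{equation}

For upper bounds, consider $F(k,\xi,\nu)=v(k)^{-1}(p_1(\xi+k\nu)-p(k))-\nu\cdot\xi$ with $|\nu|\le1$. If $|\nu|=1$, then $F$ and $\nabla_\xi F$ vanish at $\xi=0$ for every $k\in I$. The same is then true of $\partial_k^jF$. So $|\partial_k^jF|\le C_\delta(|\xi|^2+1-|\nu|^2)\la\xi\ra^{s-2}$ for $j\le2$. Take $\nu=\nabla\phi$ and note that $(\nabla\phi\cdot\xi)^w=A$. By \eqref{c3} and \eqref{conj}, the forms of $\cA_1-A$, $\cA_1'$ and $\cA_1''$ are bounded by $C_\delta\tn a\,\tn b$.

\emph{Step 3: the singularity at $\xi=0$.} The operator $Q(k)=e^{-ik\phi}p_2(D)e^{ik\phi}$ has the kernel $\check p_2(x-y)e^{-ik(\phi(x)-\phi(y))}$, where $|\check p_2(z)|\le C\delta^{n+s}\la\delta z\ra^{-n-s}$. We have $|\phi(x)-\phi(y)|\le|x-y|$. So Schur's test gives $\|Q\|+\|Q'\|\le C\delta^{s-1}$ in $L^2$, and shows that $Q'$ is H\"older continuous of any order $\alpha<\min\{1,s-1\}$.

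Fix a real $\chi_1\in C_c^\infty(\{|\xi|<\frac12\min I\})$ equal to $1$ near $0$, and let $L(k)=e^{-ik\phi}\chi_1(D)e^{ik\phi}$. Then $Q=LQL$ for small $\delta$. The symbol of $(\partial_k^jL)^2$ is $(\partial_k^j\chi_1(\xi+k\nabla\phi))^2$ modulo $S(\mathsf w)$, and $\mathsf e\ge c$ on the support of this function. By \eqref{c1} and \eqref{c3}, $\|\partial_k^jL\,a\|\le C\tn a$ for $j\le2$, with $C$ independent of $\delta$. Therefore $\cA_2=v^{-1}LQL$ satisfies
\begin{equation}\label{A2}
|\la\cA_2a,b\ra|+|\la\cA_2'a,b\ra|\le C\delta^{s-1}\tn a\,\tn b,
\end{equation}
and $\cA_2'$ is H\"older continuous in the same norm.

\emph{Step 4: conclusion.} We have $\cA=\cA_1+\cA_2+v^{-1}V$, and $-(v^{-1}V)'=\gamma v^{-1}V\ge cV$. Choose first $\delta$ small and then $R$ large in \eqref{A1} and \eqref{A2}. This proves \eqref{m1}--\eqref{m3} for the norm $\tn a+\|V^{1/2}a\|$. For fixed $R$ this norm is equivalent to $\|a\|_\mu$. Indeed, $f=\phi^{-1}a$ satisfies $\|f\|_{H^\mu}\le C(\|\la D\ra^{\mu-1}\nabla a\|+\|f\|_{H^{\mu-1}})$, and by interpolation the last term may be replaced by $\|f\|$.
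\end{proof}

\section{The Flux Estimate}\label{s4}

The main result of this section is Theorem \ref{flux}. Fix a compact interval $J\subset(0,\infty)$, a compact interval $I\subset(0,\infty)$ containing $J$ in its interior, and $R$ as in Proposition \ref{mono}. For $F\in L^2$ and $\epsilon>0$ put
\[
\|F\|_*=\sup\{|\la F,b\ra|;\ b\in\mathscr S,\ \|b\|_\mu\le1\},\qquad d_\epsilon(k)=\frac{\epsilon v(k)^2}{(H-p(k))^2+\epsilon^2v(k)^2}.
\]
The next lemma adapts the differential inequality of \cite{CHM} to a family which is only $C^{1,\alpha}$.

\begin{lemma}\label{avg}
Let $\zeta\ge0$ be smooth and supported in the interior of $I$. Uniformly in $0<\epsilon\le1$,
\begin{equation}\label{av}
\int\zeta(k)\,\big|\la d_\epsilon(k)e^{ik\phi}F,w\ra\big|\,dk\le C\|F\|_*\|w\|,\qquad F,w\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|F\|_*=1$. For $k\in\supp\zeta$ and $0\le\kappa\le\kappa_0$, with $\kappa_0$ small, define
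\[
\cA(k,\kappa)=\frac12\int_{-1}^1\cA(k+\kappa t)dt+\frac i2\big(\cA(k+\kappa)-\cA(k-\kappa)\big)-i\epsilon .
\]
By \eqref{m1} and \eqref{m3},
\[
-\Im\la\cA(k,\kappa)a,a\ra\ge c\kappa\|a\|_\mu^2+\epsilon\|a\|^2,\qquad|\la(\partial_\kappa-i\partial_k)\cA(k,\kappa)a,b\ra|\le C\kappa^\alpha\|a\|_\mu\|b\|_\mu .
\]
Also $\Re\la\cA(k,\kappa)a,a\ra\ge c\|a\|_{H^\mu}^2-C\|a\|^2$. By the Lax--Milgram theorem, $\cA(k,\kappa):H^\mu\to H^{-\mu}$ has an inverse $G$. Let $f(k,\kappa)=\la GF,F\ra$. The first inequality shows that $\|GF\|_\mu^2$ and $\|G^*F\|_\mu^2$ are at most $\Im f/(c\kappa)$. Therefore
\[
|f|\le C\kappa^{-1},\qquad|(\partial_\kappa-i\partial_k)f|\le C\kappa^{\alpha-1}\Im f .
\]
Let $Z(\kappa)=\int(\zeta+i\kappa\zeta')f\,dk$. Then $\int\zeta\Im f\,dk\le|Z|+C$. Integration by parts gives
\[
Z'=\kappa\int\zeta''f\,dk+\int(\zeta+i\kappa\zeta')(\partial_\kappa-i\partial_k)f\,dk,
\]
so $|Z'|\le C\kappa^{\alpha-1}(|Z|+1)$. Since $|Z(\kappa_0)|\le C$, Gronwall's inequality gives $|Z(0)|\le C$. Now
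\[
\Im f(k,0)=\la d_\epsilon(k)e^{ik\phi}F,e^{ik\phi}F\ra .
\]
By the spectral theorem, $d_\epsilon(k)\ge0$ and $\int_Id_\epsilon(k)dk\le C$. The Cauchy--Schwarz inequality yields \eqref{av}.
\end{proof}

Let $E$ be the spectral measure of $K$, let $w\in E(J)L^2$, and put $\psi(t)=e^{-itK}w$. Choose a real $g_1\in C_c^\infty$, supported in the interior of $I$ and equal to $1$ on $J$. Let $\check g_1(t)=\frac1{2\pi}\int g_1(k)e^{ikt}dk$. Then
\begin{equation}\label{repr}
\psi(t,x)=\int\check g_1(\tau-t)\psi(\tau,x)\,d\tau .
\end{equation}
For almost every $x$ the right side is smooth in $t$. We use it to restrict $\psi$ to hypersurfaces.

\begin{theorem}\label{flux}
For $w\in E(J)L^2$, the function $a(x)=\psi(\phi(x),x)$ can be written as $a=a'+a''$ with
\[
\|a'\|_\cD+\|a''\|+\|V^{1/2}a\|\le C\|w\| .
\]
In particular $[a]\le C\|w\|$, and $a$ has a trace $\Gamma w\in L^2(\Omega_V)$.
\end{theorem}

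\begin{proof}
Take $\zeta$ as in Lemma \ref{avg}, equal to $1$ on $\supp g_1$. If $\la x\ra F\in L^2$, then $k\mapsto g_1(k)e^{ik\phi}F$ belongs to $C_c^1(\R;L^2)$. Hence
\[
g_1(k)e^{ik\phi}F=\zeta(k)\int e^{ik\tau}\,\overline{\check g_1(\tau-\phi)}\,F\,d\tau
\]
converges absolutely in $L^2$. By \eqref{repr}, this shows that $\la x\ra^{-1}a\in L^2$. As $\epsilon\to0$, the operators $\frac1\pi\int\zeta(k)e^{ik\tau}d_\epsilon(k)dk$ converge boundedly and strongly to $\zeta(K)e^{i\tau K}$. Thus
\begin{equation}\label{lim}
\la F,a\ra=\lim_{\epsilon\to0}\frac1\pi\int g_1(k)\la d_\epsilon(k)e^{ik\phi}F,w\ra dk,\qquad\text{and so}\qquad|\la F,a\ra|\le C\|F\|_*\|w\| .
\end{equation}
Since $\|V^{1/2}F\|_*\le\|F\|$, we get $\|V^{1/2}a\|\le C\|w\|$.

Next we claim that
\begin{equation}\label{Ab}
|\la Ab,a\ra|\le C\|b\|_\mu\|w\|,\qquad b\in\mathscr S .
\end{equation}
Insert $F=Ab=\cA(k)b-(\cA(k)-A)b$ in \eqref{lim}. The first term contributes $0$, because $d_\epsilon(k)(H-p(k))\to0$ boundedly and strongly for each $k$. The function $g_1(k)(\cA(k)-A)b$ belongs to $C_c^1(\R;L^2)$, so it equals $\zeta(k)\int e^{ik\sigma}F_\sigma d\sigma$. By \eqref{m2} and \eqref{m3}, $\|F_\sigma\|_*\le C\la\sigma\ra^{-1-\alpha}\|b\|_\mu$. Applying \eqref{av} to each $F_\sigma$ proves \eqref{Ab}.

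It remains to pass from $\|\cdot\|_\mu$ to $\|\cdot\|_\cE$. Let $\Theta=\theta(D)$, where $\theta\in C_c^\infty$ is real and equals $1$ near $0$. Each of the two norms dominates $\|(1-\Theta)b\|$. As $V$ is bounded, it follows that
\[
\|\Theta b\|_\cE\le C\|b\|_\mu,\quad\|\Theta b\|_\mu\le C\|b\|_\cE,\quad\|\Theta F\|_*\le C\|F\|_{\cE^*},\quad\|(1-\Theta)F\|_*\le C\|F\| .
\]
Put $a'=\Theta a$ and $a''=(1-\Theta)a$. Then \eqref{lim} gives $\|a'\|_\cE+\|a''\|\le C\|w\|$. Schur's test shows that $\la x\ra[\Theta,\nabla\phi]$ and $\la x\ra[\Theta,\Delta\phi]\la x\ra$ are bounded in $L^2$. So $\|[\Theta,A]b\|_*\le\|\la x\ra[\Theta,A]b\|\le C\|b\|_\cE$. By \eqref{lim} and \eqref{Ab},
\[
|\la Ab,a'\ra|\le|\la A\Theta b,a\ra|+|\la[\Theta,A]b,a\ra|\le C\|b\|_\cE\|w\| .
\]
Hence $\|Aa'\|_{\cE^*}\le C\|w\|$. The last assertions follow from Lemma \ref{shell} and Proposition \ref{trace}.
\end{proof}

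\section{The Scattering States}\label{s5}

We first prove Theorem \ref{A} for the pair $(K,K_0)$, and then transfer it to $(H,H_0)$. Complex conjugation commutes with these operators and exchanges $\mathscr H_+$ and $\mathscr H_-$, so we only treat $t\to+\infty$. Since $\ker H=\{0\}$, the union of the spaces $E(J)L^2$ is dense.

For $g\in C_c^\infty(0,\infty)$ and $Y\in L^2(\Sp)$, define $u=u_{g,Y}$ by
\[
\hat u(k\omega)=(2\pi)^{\frac{n+1}2}e^{i\pi\frac{n-1}4}k^{-\frac{n-1}2}g(k)Y(\omega).
\]
If $Y$ is smooth, stationary phase on $\Sp$ (see \cite[Section 7.7]{Hor}) gives, for bounded continuous $F$ and $r\ge1$,
\begin{equation}\label{free}
F(K_0)u=\int F(k)\big(e^{ikr}f_+(k,x)+e^{-ikr}f_-(k,x)\big)dk .
\end{equation}
Here $f_\pm$ are supported in $k\in\supp g$, $f_\pm=O(r^{-(n-1)/2})$ and $f_+=g(k)b_Y+O(r^{-(n+1)/2})$, together with all $k$-derivatives. Consequently, if $[b]<\infty$ and $b$ has the trace $Y$, then
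\begin{equation}\label{pulse}
\|e^{-i\tau K_0}u-\Psi(\tau)\|\to0\quad\text{as }\tau\to\infty,\qquad\text{where }\Psi(\tau)=\hat g(\tau-\phi)\,b .
\end{equation}
For $b=b_Y$ this follows from \eqref{free} and density in $Y$. For other $b$ it then follows from the rapid decay of $\hat g$.

\begin{proposition}\label{K}
As $\tau\to\infty$, $\cU(\tau)=e^{i\tau K}e^{-i\tau K_0}$ converges weakly to an operator $W_+$ which vanishes on $\mathscr H_+^\perp$. On $\mathscr H_+$ the convergence is strong.
\end{proposition}

\begin{proof}
Let $u=u_{g,Y}$, let $J$ contain $\supp g$ in its interior, and let $w\in E(J)L^2$. Theorem \ref{flux}, applied to $e^{-i\sigma K}w$, bounds $a_\sigma(x)=\psi(\phi(x)+\sigma,x)$ uniformly in $\sigma\in\R$. The trace of $a_\sigma$ is $Y_\sigma=\Gamma e^{-i\sigma K}w\in L^2(\Omega_V)$. By \eqref{repr},
\begin{equation}\label{rec}
\psi(\tau)=\int\check g_1(\phi+\sigma-\tau)\,a_\sigma\,d\sigma .
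\end{equation}
Pair this with $\Psi(\tau)$. The resulting integrand in $\sigma$ is at most $C\la\sigma\ra^{-2}[a_\sigma][b]$, and $\check g_1*\overline{\hat g}=\overline{\hat g}$. So dominated convergence and \eqref{pulse} give
\begin{equation}\label{weak}
\lim_{\tau\to\infty}\la w,\cU(\tau)u\ra=\int\overline{\hat g(\sigma)}\la Y_\sigma,Y\ra d\sigma=2\pi\la\Gamma\bar g(K)w,Y\ra .
\end{equation}
Thus the weak limit $W_+$ exists. The right side vanishes if $Y\perp L^2(\Omega_V)$, so $W_+=0$ on $\mathscr H_+^\perp$.

By Proposition \ref{trace}, it suffices to prove strong convergence when $Y=b_\infty$ with $b\in\cD$. We use this $b$ in $\Psi$. The substitution $\tau=\phi+\sigma$ gives
\[
\int\beta_{T,\ell}(\tau)\la\psi(\tau),\Psi(\tau)\ra d\tau=\int\overline{\hat g(\sigma)}\int\beta_{T-\sigma,\ell}(\phi)\,a_\sigma\bar b\,dx\,d\sigma .
\]
Lemma \ref{pair} and Theorem \ref{flux} compare the right side with \eqref{weak}, uniformly in $\|w\|\le1$. We obtain
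\begin{equation}\label{loc}
\limsup_{T\to\infty}\Big\|E(J)\Big(\int\beta_{T,\ell}(\tau)\,\cU(\tau)u\,d\tau-W_+u\Big)\Big\|\le C\ell^{-1/2}.
\end{equation}

Since $V^{1/2}b\in L^2$, we have $V\Psi(\tau)\to0$, and hence $Ve^{-i\tau K_0}u\to0$. The same holds for $e^{-itH_0}u$, which has the same form as $u$. By Duhamel's formula, $(e^{-itH}-e^{-itH_0})e^{-i\tau K_0}u\to0$ for each $t$. Therefore
\[
(F(H)-F(H_0))e^{-i\tau K_0}u\to0
\]
for $F\in C_0(\R)$. As $u$ has compact spectral support, this extends to bounded continuous $F$. In particular $(1-E(J))\,\cU(\tau)u\to0$, and $\cU(\tau+t)u-\cU(\tau)u\to0$ for each $t$. So \eqref{loc} gives $\limsup\|\cU(T)u-W_+u\|\le C\ell^{-1/2}$. Let $\ell\to\infty$.
\end{proof}

Thus $W_+$ is a partial isometry with initial space $\mathscr H_+$. As a weak limit of $\cU(\tau)$, it intertwines $e^{itK_0}$ with $e^{itK}$, and hence $H_0$ with $H$. The next lemma is a form of the invariance principle for averaged limits (compare \cite{BW}).

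\begin{lemma}\label{inv}
$\frac1T\int_0^Te^{itH}e^{-itH_0}dt\to W_+$ weakly as $T\to\infty$.
\end{lemma}

\begin{proof}
By approximation in $L^1$, it suffices to treat $M_T=\int\beta(t)e^{iTtH}e^{-iTtH_0}dt$, where $\beta\in C_c^\infty(0,\infty)$ has integral $1$. Let $u=u_{g,Y}$ and $\zeta\in C_c^\infty(0,\infty)$. For $k\in\supp g$ put
\[
n_T(t,k)=\frac1{2\pi}\int e^{-ity}\,\hat\beta\big(T(p(k)-p(k+y/T))\big)\,\zeta(k+y/T)\,dy .
\]
Two integrations by parts give $|n_T|\le C\la t\ra^{-2}$ for $T\ge1$. Also $n_T(t,k)\to\zeta(k)v(k)^{-1}\beta(t/v(k))$. By Fourier inversion,
\[
\zeta(\kappa)\hat\beta\big(T(p(k)-p(\kappa))\big)=\int e^{iTt(\kappa-k)}n_T(t,k)\,dt .
\]
Hence $\zeta(K)M_Tu=\int\cU(Tt)\,n_T(t,K_0)u\,dt$. To justify this, insert a Hilbert--Schmidt operator between the functions of $K$ and those of $K_0$, use the spectral theorem, and let that operator tend boundedly and strongly to $1$. The limit of $n_T$ vanishes for $t\le0$ and has integral $\zeta(k)$ in $t$. By dominated convergence, $\zeta(K)M_Tu$ tends weakly to $W_+\zeta(K_0)u=\zeta(K)W_+u$.
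\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{K} shows that (i) implies (iii). For $u\in\mathscr H_+$ we have
\[
\|e^{itH}e^{-itH_0}u-W_+u\|^2=2\|u\|^2-2\Re\la e^{itH}e^{-itH_0}u,W_+u\ra,
\]
so Lemma \ref{inv} gives (ii). Conversely, a limit in (ii) or (iii) has norm $\|u\|$ and must equal $W_+u$. This forces $u\in\mathscr H_+$.

It suffices to prove \eqref{range} when $w$ has spectral support in the interior of some $J$. Write $w=W_+u+w'$ with $u=W_+^*w$. Then $w'$ also has spectral support in the interior of $J$, and $W_+^*w'=0$. By \eqref{weak}, $\Gamma e^{-i\sigma K}w'=0$ for all $\sigma$. So \eqref{rec} gives $\one_{\{|r-\tau|\le L\}}e^{-i\tau K}w'\to0$ for each $L$. On the other hand, $e^{-i\tau K}W_+u-e^{-i\tau K_0}u\to0$. By \eqref{pulse} and density, $\limsup_\tau\|\one_{\{|r-\tau|>L\}}e^{-i\tau K_0}u\|\to0$ as $L\to\infty$. This proves \eqref{range}.
\end{proof}

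\section{Removal of the Time Average}\label{s6}

\begin{proof}[Proof of Theorem \ref{B}]
Necessity is contained in Theorem \ref{A}. For $u\in\mathscr H_+$, mean square convergence provides times $t\in[T,2T]$ along which $e^{itH}e^{-itH_0}u\to W_+u$. So it suffices to prove
\begin{equation}\label{osc}
\sup_{T\le t_1\le t_2\le2T}\Big\|\int_{t_1}^{t_2}e^{itH}Ve^{-itH_0}u\,dt\Big\|\to0
\end{equation}
for a family of vectors $u=u_{g,Y}$ whose closed span contains $\mathscr H_+$. Let $t\in[T,2T]$ and $Z_T=\{cT<r<CT\}$, with $c$ small and $C$ large depending on $g$.

\emph{Case} (a). Let $Y=b_\infty$ with $b\in\cD$. Integration by parts in $|\xi|$ gives $\|\one_{\{r\le cT\}}e^{-itH_0}u\|=O(T^{-2})$. By \eqref{free} and density in $Y$,
\[
e^{-itH_0}u=\one_{Z_T}b_Y\int g(k)e^{ikr-itp(k)}dk+o(1)\quad\text{in }L^2 .
\]
The integral is $O(T^{-1/2})$ since $p''\ne0$, so we may replace $b_Y$ by $b$. As $V\le C/T$ for $r>cT$,
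\[
T\|Ve^{-itH_0}u\|\le C\|\one_{Z_T}V^{1/2}b\|+o(1)\to0 .
\]

\emph{Case} (b). Let $Y$ be smooth. Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $\supp g$, and let $J$ contain $\supp\zeta$ in its interior. In \eqref{free} with $F=e^{-itp}$, the term with $f_-$ is $O((T+r)^{-N})$ for all $N$. So is $e^{-itH_0}u$ outside $Z_T$. In $Z_T$ write
\[
e^{ikr}f_+(k,x)=\zeta(k)e^{ik\phi}\int e^{ik\sigma}f_\sigma(x)d\sigma,\qquad|f_\sigma|\le C\la\sigma\ra^{-2}r^{-(n-1)/2}.
\]
The functions $F_\sigma=\one_{Z_T}V^{1/2}f_\sigma$ satisfy $\int\|F_\sigma\|d\sigma=o(1/\log T)$ by (b). Put
\[
M(\kappa,k)=\zeta(k)e^{ik\sigma}\int_{t_1}^{t_2}e^{it(p(\kappa)-p(k))}dt .
\]
Then \eqref{osc} follows from the estimate
\begin{equation}\label{log}
\Big\|\int M(K,k)e^{ik\phi}V^{1/2}F\,dk\Big\|\le C\|F\|\log T
\end{equation}
for compactly supported $F\in L^2$, which we now prove.

Since $M$ is bounded for $\kappa\notin J$, only the component in $E(J)L^2$ matters. For compactly supported $F$ let $\mathcal TF=\sum_{j\ge0}\frac{i^j}{j!}K^jE(J)\phi^jF$. In the notation of Theorem \ref{flux}, $\la\mathcal TF,w\ra=\la F,a\ra$. Hence $\|\mathcal TV^{1/2}F\|\le C\|F\|$. Expanding $e^{ik\phi}$ in a power series and substituting $k=\kappa+\delta$, we find that the component in question equals
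\[
\int_{|\delta|\le|J|}M(K,K+\delta)\,\mathcal T\big(V^{1/2}e^{i\delta\phi}F\big)\,d\delta .
\]
For $\kappa\in J$ we have $|M(\kappa,\kappa+\delta)|\le C\min\{T,|\delta|^{-1}\}$. This gives \eqref{log}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By Theorem \ref{A}, a part of $H$ is unitarily equivalent to multiplication by $p(k)$ in $L^2((0,\infty);L^2(\Omega_V))$. Also $H\ge0$. This gives the first assertion. The others follow from Remark \ref{ex} and Theorem \ref{B}(b).
\end{proof}

\section{Transparent Shells for Orders Below One}\label{s7}

In this section $p(k)=k^s$ with $0<s<1$, and we prove Theorem \ref{D}. The potential will be a sum of distant shells, each of which shifts the phase of an outgoing wave by a multiple of $2\pi$ \emph{at all energies simultaneously}, up to a small error. Adiabatic angular structures on sparse annuli are also used in \cite{BY}, there to reflect waves.

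A weak, slowly varying potential acts on the envelope of $e^{ikr}$ through the equation
\begin{equation}\label{par}
i\partial_za=-\frac1{2k}\partial_y^2a+\frac{k^{1-s}}sU(z,y)a,\qquad z\in\R,\quad y\in\mathbb T=\R/2\mathbb Z .
\end{equation}
If $U$ is homogeneous of degree $s-2$ in $z$, then $k$ disappears after rescaling $z$. Such a potential is integrable at $z=\pm\infty$ precisely when $s<1$.

\begin{lemma}\label{slab}
Let $I\subset(0,\infty)$ be compact and $\epsilon>0$. There is $0\le U\in C_c^\infty(\R\times\mathbb T)$, with $U\ge1$ on $[0,1]\times[\frac14,\frac34]$, such that the following holds for every $k\in I$. The solution of \eqref{par} which equals $1$ to the left of $\supp U$ satisfies $\|a(z)-1\|_{L^2(\mathbb T)}\le\epsilon$ to the right of $\supp U$.
\end{lemma}

\begin{proof}
Let $X=\one_{[0,1]}(y)$. For $\theta\ge0$ consider $L_\theta=-\partial_y^2+\theta X$ on the functions in $L^2(\mathbb T)$ which are even about $y=\frac12$. Let $\lambda(\theta)$ be its lowest eigenvalue and $\varphi_\theta>0$ the normalized eigenfunction. Comparison with a constant and with the Dirichlet problem on $[1,2]$ gives $\lambda(\theta)\le\min\{\theta/2,\pi^2\}$. The second eigenvalue starts at $\pi^2$ and is strictly increasing. So the gap is bounded below uniformly in $\theta$.

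The curve $\theta\mapsto\varphi_\theta$ has finite length in $L^2(\mathbb T)$. Indeed, on $[1,2]$ the function $\varphi_\theta$ is a cosine of bounded amplitude and frequency, so $|\varphi_\theta'(1)|\le C$. On $[0,1]$ it is a multiple of $\cosh(\sqrt{\theta-\lambda}\,(y-\frac12))$. Hence $\|X\varphi_\theta\|\le C\theta^{-3/4}$ for $\theta\ge1$. First order perturbation theory and $\|(L_\theta+1)^{-1/2}X\|\le\theta^{-1/2}$ then give $\|\partial_\theta\varphi_\theta\|\le C\theta^{-5/4}$.

For large $\Lambda$ and $M$ let
\[
U=s2^{1-s}\Lambda^{2-s}\min\{|z|^{s-2},M\}\,\one_{\{|z|\le M\}}X(y).
\]
With $z=2k\Lambda t$, equation \eqref{par} becomes $i\partial_ta=\Lambda L_{\theta(t)}a$. Here $\theta(t)$ is $|t|^{s-2}$, capped near $0$ and cut off near infinity. Both modifications disappear as $M\to\infty$, uniformly for $k\in I$. We compare $a$ with
\[
\sqrt2\,\exp\Big(-i\Lambda\int_{-\infty}^t\lambda(\theta(t'))dt'\Big)\varphi_{\theta(t)} .
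\]
By Duhamel's formula, the error acquired over any interval is at most $\sqrt2$ times the length traversed by $\varphi_{\theta(t)}$. So the regions $|t|\le1/N$ and $|t|\ge N$ contribute at most $\epsilon/4$ if $N$ is large, independently of $\Lambda$ once $M$ is large. By the adiabatic theorem \cite{K}, the region $1/N\le|t|\le N$ contributes at most $C_N/\Lambda$.

Since $s<1$, the number $\lambda_*=\int_\R\lambda(|t|^{s-2})dt$ is finite and positive. Choose $\Lambda$ so large that $C_N/\Lambda\le\epsilon/4$ and $U\ge X$ for $|z|\le2$, and so that $\Lambda\lambda_*\in2\pi\mathbb Z$. Then choose $M$ so large that the total phase is within $\epsilon/8$ of $\Lambda\lambda_*$ for all $k\in I$. Finally mollify $U$. By Duhamel's formula this changes the solutions arbitrarily little, uniformly for $k\in I$, since the vectors $a(z,\cdot,k)$ form a compact subset of $L^2(\mathbb T)$ for bounded $z$.
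\end{proof}

Cook's estimate is too crude for a dispersed wave crossing a thin shell. We use the following substitute.

\begin{lemma}\label{cook}
Let $I\subset(0,\infty)$ be compact, and let $f\in C^1(\R;L^2)$ be supported in $I$. For every self-adjoint $H$ and all $T,\rho\in\R$,
\[
\Big\|\int_0^Te^{itH}\int e^{-itp(k)}f(k)\,dk\,dt\Big\|\le C_I\sup_k\|f(k)\|^{1/2}\sup_k\|\partial_k(e^{-ik\rho}f(k))\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $I$, and write $f(k)=\zeta(k)\int e^{ik\sigma}f_\sigma d\sigma$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\int\|f_\sigma\|d\sigma$ is bounded by the right side. So it suffices to show that the scalar integral
\[
\int_0^T\!\!\int\zeta(k)e^{it(\lambda-p(k))+ik\sigma}dk\,dt
\]
is bounded uniformly in $\lambda$, $\sigma$ and $T$. In the variable $\nu=p(k)-\lambda$, it is a difference of two principal value integrals $\int e^{i\Phi(\nu)}\tilde\zeta(\lambda+\nu)\,d\nu/\nu$, where $\tilde\zeta\in C_c^\infty(0,\infty)$ is fixed and $|\Phi''|\approx|\sigma|$. We may assume that $\lambda$ is near $\supp\tilde\zeta$. On $|\nu|\le c\la\sigma\ra^{-1/2}$, freezing $\tilde\zeta$ and linearizing $\Phi$ costs $O(1)$, and leaves a bounded Dirichlet integral. On $|\nu|\approx2^j\la\sigma\ra^{-1/2}$, van der Corput's lemma gives $O(2^{-j})$.
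\end{proof}

Let $\vartheta\in[0,\pi]$ be the angle between $x$ and a fixed axis. Given $U$ and $\chi\in C_c^\infty(0,\pi)$ with $0\le\chi\le1$, define
\begin{equation}\label{V0}
V_0(x)=h^2\chi(\vartheta)U(z,y),\qquad z=h^2(r-\varrho),\quad y=h\varrho\,\vartheta .
\end{equation}

\begin{proposition}\label{one}
Let $\eta>0$. Let finitely many vectors $u=u_{g,Y}$ be given, with $Y$ smooth and $\chi(\vartheta)=1$ on $\supp Y$. There is $U$ as in Lemma \ref{slab} such that, for all small $h$ and all $\varrho\ge\varrho_0(h)$,
\begin{equation}\label{small}
\sup_{T\ge0}\Big\|\int_0^Te^{itH}V_0e^{-itH_0}u\,dt\Big\|\le\eta
\end{equation}
for each of these $u$, and for every $H=H_0+V$ with $V$ bounded, real and equal to $V_0$ in $|r-\varrho|\le\varrho/2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{slab} with $I$ containing the supports of all the $g$. Below, $C$ is independent of $\epsilon$ and $U$, and $o(1)$ refers to $\varrho\to\infty$ with $U$ and $h$ fixed. Let $U=0$ for $z\ge Z$. Let $\chi_0(z)$ equal $1$ for $z\le Z$ and $0$ for $z\ge Z+1$, with $|\chi_0'|\le2$. Put
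\[
\psi_k=g(k)e^{ikr}b_Y,\qquad\Phi_k=\chi_0(z)\big(a(z,y,k)-1\big)\psi_k\in C_c^\infty(\R^n).
\]
Insert \eqref{free} in \eqref{small}. The term with $f_-$ has a non-stationary phase and contributes $o(1)$. Next,
\[
\int_0^Te^{itH}\int e^{-itp(k)}(H-p(k))\Phi_k\,dk\,dt=-i\Big[e^{itH}\int e^{-itp(k)}\Phi_k\,dk\Big]_{t=0}^{t=T}=o(1),
\]
uniformly in $T$. This follows by integration by parts when $t\le c\varrho$, and by van der Corput's lemma otherwise. It remains to apply Lemma \ref{cook} to
\[
f(k)=V_0e^{ikr}f_+(k)+(H-p(k))\Phi_k .
\]

By Taylor's formula in $|\xi|^2$,
\[
H_0-p(k)=\frac{v(k)}{2k}(-\Delta-k^2)+P(D,k)(\Delta+k^2)^2,
\]
where $P$ and $\partial_kP$ are bounded functions. For a fixed $F\in C_c^\infty(\R\times\mathbb T)$, a computation in polar coordinates gives
\[
(-\Delta-k^2)(F\psi_k)=\big(-2ikh^2\partial_zF-h^2\partial_y^2F-h^4\partial_z^2F\big)\psi_k+o(1)
\]
in every Sobolev norm. This may be differentiated in $k$ after removing the factor $e^{ik\varrho}$. Also $\|F\psi_k\|\le Ch^{-1}\|F\|_{L^2(\R\times\mathbb T)}$ if $h\varrho\ge1$, and $V_0\psi_k+V\Phi_k=h^2Ua\psi_k$. Using \eqref{par}, we find $f=f_0+f_1$, where
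\[
f_0=-ih^2v(k)\chi_0'(z)(a-1)\psi_k,\qquad\|f_1\|\le C_Uh^3+o(1),\qquad\|\partial_k(e^{-ik\varrho}f_1)\|\le C_Uh+o(1).
\]
By Lemma \ref{slab},
\[
\|f_0\|\le C\epsilon h,\qquad\|\partial_k(e^{-ik(\varrho+Zh^{-2})}f_0)\|\le C\epsilon h^{-1}+C_Uh .
\]
So Lemma \ref{cook} bounds the left side of \eqref{small} by $C\epsilon+C_Uh+o(1)$. Choose $\epsilon$, $h$ and $\varrho$ in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $u_1,u_2,\dots$ be a total sequence of vectors $u_{g,Y}$, with $Y$ smooth and vanishing near the poles $\vartheta=0,\pi$. Apply Proposition \ref{one} to $u_1,\dots,u_j$ with $\eta=2^{-j}$, using a cutoff $\chi_j$ which also equals $1$ on $[2^{-j},\pi-2^{-j}]$. This gives potentials $V_j$ of the form \eqref{V0}. We can arrange that
\[
\|V_j\|_\infty\le2^{-j},\qquad h_j\le2^{-j},\qquad h_j\varrho_j\ge j,\qquad\varrho_{j+1}\ge4\varrho_j,\qquad\supp V_j\subset\{|r-\varrho_j|\le\varrho_j/2\}.
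\]
Let $V=\sum_jV_j$. By Duhamel's formula,
\[
e^{iTH}e^{-iTH_0}u_l=u_l+i\sum_j\int_0^Te^{itH}V_je^{-itH_0}u_l\,dt .
\]
Each term has a limit as $T\to\infty$, because $V_j$ has compact support. By \eqref{small} the series converges uniformly in $T\ge0$. So the limit \eqref{moller} at $+\infty$ exists on all of $L^2$. Complex conjugation gives the limit at $-\infty$.

Let $E_j$ be the set of directions with $\chi_j(\vartheta)=1$ and $h_j\varrho_j\vartheta\in[\frac14,\frac34]+2\mathbb Z$. Then $\int V_j(r\omega)dr\ge1$ for $\omega\in E_j$. Since $\one_{E_j}\to\frac14$ weakly, almost every $\omega$ lies in infinitely many $E_j$. So $\int_0^\infty V(r\omega)dr=\infty$ almost everywhere.

Finally, let $b\in\cD$ and $\Sigma=\{\omega;\ \vartheta_0\le\vartheta\le\pi-\vartheta_0\}$ with $\vartheta_0>0$. Apply the inequality $\int_0^2|F|^2\le C\int_0^2|F'|^2+C\int_{1/4}^{3/4}|F|^2$ on each period along the meridians. For large $j$ this gives
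\[
h_j^2\int_{0\le r-\varrho_j\le h_j^{-2},\ x/r\in\Sigma}|b|^2dx\le C\int_{r\ge\varrho_j}\big(|\nabla b|^2+V|b|^2\big)dx .
\]
The left side tends to $\int_\Sigma|b_\infty|^2$, and the right side tends to $0$. So every trace vanishes, and $\Omega_V$ has measure zero by Proposition \ref{trace}.
\end{proof}

\end{document}
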